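\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\s}{{\mathfrak s}}
\begin{document}

\title{Universal operator synthesis.\\ Analytic sets, curvature and ternary sets.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A subset of a product $X\times Y$ is universally synthetic if it is a set of operator synthesis for every pair of measures. Shulman and Turowska asked which classes of sets have this property. We give a complete answer for real-analytic sets: such a set is universally synthetic if and only if it is locally a finite union of sets of the form $\{f(x)=g(y)\}$. In every other case even weak spectral synthesis fails in the Varopoulos algebra of some compact rectangle. In particular, Drury's theorem does not extend to real equations of length three. Inequalities behave differently: every set $\{\sum_{i=1}^4a_i(x)b_i(y)\geq 0\}$ is universally synthetic.
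\end{abstract}

\section{Introduction}

A closed subset of the spectrum of a regular commutative Banach algebra is synthetic when it is the zero set of only one closed ideal. Arveson \cite{arv} found the operator counterpart of this notion. In the form given to it by Shulman and Turowska \cite{ST}, a set $E\subseteq X\times Y$ is operator synthetic when it is the support of only one ultraweakly closed masa-bimodule of operators from $L_2(X,\mu)$ to $L_2(Y,\nu)$.

This property depends on the measures, and in applications one often has no control over them. For a linear operator equation with commuting normal coefficients, the equation determines $E$, while $\mu$ and $\nu$ are the spectral measures of the coefficients (see \cite{ST2}). For the Varopoulos algebra, the measures are produced by Grothendieck's theorem. Accordingly, a set is called {\it universally synthetic} in \cite{ST} if it is synthetic for all pairs of finite measures. It is shown there that closed sets of this kind form a proper subclass of the sets of spectral synthesis for the Varopoulos algebra, and the question is raised which known classes of sets belong to it \cite[Section~6]{ST}.

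The basic examples are the {\it ternary} sets $\{f(x)=g(y)\}$ and, more generally, the sets of finite width $\{f_i(x)\leq g_i(y),\ i=1,\ldots,n\}$. Their synthesis goes back to Drury \cite{D} and Arveson \cite{arv}; see \cite{KT,ST}, and \cite{ET} for finite unions. Sets without true bimeasures are further examples \cite{ST}. In the other direction, Arveson's non-synthetic set comes from the sphere in $\R^3$, through a derivative of the surface measure. That obstruction requires a good deal of curvature. It is absent for the relation $|x-y|=1$ in the plane, which is synthetic for Lebesgue measure by the theorems of Herz \cite{H} and Froelich \cite{F}.

We show that, once all measures are admitted, any curvature is an obstruction. Our main result (Theorem~\ref{main}) says that a real-analytic subset of a product of manifolds, with arbitrary singularities, is universally synthetic if and only if it is locally a finite union of ternary sets. For analytic sets this is a converse to the theorems of Drury and Arveson. It also shows that nothing intermediate occurs. Either the set is Ditkin for all measures, or its intersection with some compact rectangle is not even a set of weak spectral synthesis. As a consequence, for a real algebraic set $K\subseteq\R^n$ the relation $x-y\in K$ is universally synthetic only when $K$ is a finite union of affine subspaces (Corollary~\ref{affine}).

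We then consider sets defined by a real function $\sum_{i=1}^na_i(x)b_i(y)$ with arbitrary Borel coefficients. Its zero set is always synthetic if and only if $n\leq 2$ (Theorem~\ref{eq}). The set where it is non-negative is always synthetic for $n\leq4$ (Theorem~\ref{ineq}), although such sets need not have finite width. For instance, the planar relation $|x-y|\leq1$ is universally synthetic and its boundary is not. The statement on inequalities is false for $n\geq6$. We have not decided the case $n=5$.

The main work is the construction in Section~\ref{constr}. It uses the signed averages of Riesz products by which Kaufman \cite{Ka} simplified K\"orner's construction \cite{Ko} of a Helson set of multiplicity. There one may pass to an arbitrary closed subset. Here we may only shrink $X$ and $Y$, and every point of $E$ in the resulting rectangle has to be accounted for. Lemma~\ref{thin} shows how to remove the unwanted points of $E$ in this way while keeping operator norms under control.

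\section{Universal synthesis and ternary sets}\label{tern}

Let $X$, $Y$ be standard Borel spaces with finite measures $\mu$, $\nu$. We call $E\subseteq X\times Y$ {\it pseudo-closed} if its complement is a countable union of Borel rectangles. The space $\Gamma(X,Y)=L_2(X,\mu)\hat\otimes L_2(Y,\nu)$ consists of functions on $X\times Y$, defined marginally almost everywhere. Its dual is $B(L_2(X,\mu),L_2(Y,\nu))$, with $\langle T,f\otimes g\rangle=\int (Tf)g\,d\nu$.

Let $P_A$, $Q_B$ be the multiplications by the indicators of $A\subseteq X$, $B\subseteq Y$. An operator $T$ is {\it supported} in $E$ if $Q_BTP_A=0$ for all Borel rectangles $A\times B$ disjoint from $E$. The set $E$ is {\it $\mu\times\nu$-synthetic} if $\langle T,F\rangle=0$ whenever $T$ is supported in $E$ and $F\in\Gamma(X,Y)$ vanishes on $E$.

By a {\it multiplier} we mean a function $F(x,y)=\sum_iu_i(x)v_i(y)$, where $u=(u_i)$ and $v=(v_i)$ are bounded Borel maps into $l_2$. It acts on operators by $\langle F\cdot T,G\rangle=\langle T,FG\rangle$, and $\|F\cdot T\|\leq\sup\|u\|\sup\|v\|\,\|T\|$. The set $E$ is {\it $\mu\times\nu$-Ditkin} if each $F\in\Gamma(X,Y)$ vanishing on $E$ is a limit of products $wF$, where $w$ is a multiplier vanishing on a countable union of rectangles that contains $E$. Ditkin sets are synthetic.

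For compact metric spaces let $V(X,Y)=C(X)\hat\otimes C(Y)$ be the Varopoulos algebra. For closed $E$, let $I(E)$ be the ideal of functions vanishing on $E$, and let $J(E)$ be the closure of the ideal of functions vanishing near $E$. Then $E$ is a set of {\it spectral synthesis} if $I(E)=J(E)$, and of {\it weak spectral synthesis} \cite{W} if every element of $I(E)$ has a power in $J(E)$.

We use the following results of \cite{ST}.
\begin{itemize}
\item[(S1)] If $Q_BTP_A=0$ for a countable family of rectangles covering the complement of $E$, then $T$ is supported in $E$ (Theorem~4.2).
\item[(S2)] If $T$ is supported in $E$ and a multiplier $F$ vanishes on a countable union of rectangles containing $E$, then $F\cdot T=0$ (Theorem~4.3).
\item[(S3)] Sets of finite width are universally synthetic (Theorem~4.8).
\item[(S4)] A closed universally synthetic subset of a product of compact spaces is a set of spectral synthesis for $V(X,Y)$ (Theorem~6.1).
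\end{itemize}

\begin{definition}
A set is ternary if it has the form $\{(x,y)\in A\times B: f(x)=g(y)\}$, where $A\subseteq X$, $B\subseteq Y$ are Borel sets and $f$, $g$ are Borel maps into a standard Borel space.
\end{definition}

Giving $f$ and $g$ two different new values outside $A$ and $B$, we may assume that they are defined everywhere and take values in $[0,1)$. Thus ternary sets are pseudo-closed and have width two. Rectangles are ternary, and so is the intersection of two ternary sets.

Manifolds are assumed second countable. A subset of a real-analytic manifold is {\it analytic} if every point of the manifold has a neighbourhood in which the subset is the zero set of a real-analytic function.

\begin{theorem}\label{main}
Let $X$, $Y$ be real-analytic manifolds and let $E\subseteq X\times Y$ be an analytic set. The following are equivalent:

$(i)$ $E$ is universally synthetic;

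$(ii)$ $E$ is $\mu\times\nu$-Ditkin for all finite measures $\mu$, $\nu$;

$(iii)$ for all compact $X_0\subseteq X$, $Y_0\subseteq Y$, the set $E\cap(X_0\times Y_0)$ is a set of spectral synthesis for $V(X_0,Y_0)$;

$(iv)$ each of these sets is a set of weak spectral synthesis for $V(X_0,Y_0)$;

$(v)$ each of these sets is a finite union of ternary sets.
\end{theorem}

The implications $(ii)\Rightarrow(i)$ and $(iii)\Rightarrow(iv)$ are clear, and $(i)\Rightarrow(iii)$ is (S4). We prove $(v)\Rightarrow(ii)$ now. The proof of $(iv)\Rightarrow(v)$ occupies Sections~\ref{curved}--\ref{analytic}.

We shall use Lusin's theorem in the following way. Given an operator $R\neq0$ and countably many Borel maps of $X$ and $Y$ into separable metric spaces, there are compact sets $X_0$, $Y_0$ (for some Polish topologies) on which all the maps are continuous and for which $Q_{Y_0}RP_{X_0}\neq0$. In particular, countably many pseudo-closed sets can be made closed. When $X$, $Y$ are compact metric spaces, ${\rm Supp}\,R$ denotes the complement of the union of all open rectangles $A\times B$ with $Q_BRP_A=0$. By (S1) it supports $R$, so it is non-empty if $R\neq0$.

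\begin{lemma}\label{baire}
Let $F$ be a multiplier vanishing on ternary sets $K_1,K_2,\ldots$, and let $T$ be any operator. If $R=F\cdot T$ is supported in a pseudo-closed set $\Delta\subseteq\bigcup_iK_i$, then $R=0$.
\end{lemma}
\begin{proof}
Suppose first that $R$ is supported in one of the sets, $K=\{f(x)=g(y)\}$. Put
$${\mathcal E}_n(S)=\sum_IQ_{g^{-1}(I)}SP_{f^{-1}(I)},$$
where $I$ runs over the dyadic intervals of length $2^{-n}$ in $[0,1)$. The maps ${\mathcal E}_n$ are contractions, and $F\cdot{\mathcal E}_n(T)={\mathcal E}_n(R)=R$. An ultraweak cluster point $T_0$ of ${\mathcal E}_n(T)$ is supported in $K$ and satisfies $F\cdot T_0=R$. Since $K$ is synthetic by (S3), $R=0$.

In the general case suppose that $R\neq0$. By Lusin's theorem we may assume that $X$, $Y$ are compact and that $\Delta$ and all $K_i$ are closed. By Baire's theorem there are an open rectangle $A\times B$ and an index $i$ with
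$$\emptyset\neq(A\times B)\cap{\rm Supp}\,R\subseteq K_i.$$
Then $Q_BRP_A=F\cdot(Q_BTP_A)$ is non-zero and supported in $K_i$, contrary to the first case.
\end{proof}

\begin{theorem}\label{ditkin}
A pseudo-closed set which is a countable union of ternary sets is $\mu\times\nu$-Ditkin for all finite measures $\mu$, $\nu$.
\end{theorem}
\begin{proof}
Let $F=\sum u_i\otimes v_i\in\Gamma(X,Y)$ vanish on such a set $E$, and let $T$ annihilate all the products $wF$ in the definition of a Ditkin set. We must show that $\langle T,F\rangle=0$.

Choose increasing Borel sets $X_n$, $Y_n$, with unions of full measure, such that $F_n=F1_{X_n\times Y_n}$ is a multiplier vanishing at every point of $E$. Then $F_n\to F$ in $\Gamma(X,Y)$. Let $A\times B$ be disjoint from $E$, and let $\phi$, $\psi$ be bounded functions vanishing off $A$, $B$. Then $w=\phi1_{X_n}\otimes\psi1_{Y_n}$ is an admissible multiplier, so $\langle F_n\cdot T,\phi\otimes\psi\rangle=0$. Hence $F_n\cdot T$ is supported in $E$. By Lemma~\ref{baire} it is zero, and $\langle T,F_n\rangle=\langle F_n\cdot T,1\rangle=0$.
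\end{proof}

\begin{remark}\rm\label{fw}
The maps ${\mathcal E}_n$ are a standard tool for ternary bimodules; see \cite{KT,ET}. Every set $\{f_i(x)\leq g_i(y),\ i=1,\ldots,n\}$ with real $f_i$, $g_i$ is a countable union of ternary sets: one prescribes the indices at which equality holds and separates the remaining pairs by rational numbers.
\end{remark}

\section{Curved relations}\label{curved}

Submanifolds below are embedded and real-analytic. By a {\it relation} we mean a submanifold $M\subseteq X\times Y$ whose projections to $X$ and $Y$ are submersions.

\begin{definition}
A relation $M$ is flat if each of its points has a neighbourhood $U\times V$ in which $M=\{f(x)=g(y)\}$ for some analytic submersions $f:U\to\R^c$, $g:V\to\R^c$, $c\geq0$. Otherwise $M$ is curved. A set $E\subseteq X\times Y$ has a curved piece if there are submanifolds $X'\subseteq X$, $Y'\subseteq Y$ such that $E\cap(X'\times Y')$ is a curved relation in $X'\times Y'$.
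\end{definition}

By the implicit function theorem every relation is locally a {\it model} of the following kind. The sets $X\subseteq\R^m$, $Z\subseteq\R^c$ and $\Omega$ are open in Euclidean spaces, $Y=\Omega\times Z$, and
$$M=\{(x,(\omega,z)):z=\beta_\omega(x)\},$$
where $\beta:\Omega\times X\to Z$ is analytic and each $\beta_\omega$ is a submersion. We call the fibres of $\beta_\omega$ the {\it $\omega$-leaves}.

For a compactly supported integrable function $u$, let $R_\omega u$ be the density of the image of $u\,dx$ under $\beta_\omega$. Thus $R_\omega u(z)$ is the integral of $u$ against a measure with smooth positive density on the leaf $\beta_\omega^{-1}(z)$. We write $\sigma_\omega^x$ for this measure on the leaf through $x$. A model is {\it mixing} if it satisfies two conditions.
\begin{itemize}
\item[(A)] For almost all $(\omega,\omega')\in\Omega^2$ and almost all $x$, the $\omega'$-leaf through $x$ is $\sigma_\omega^x$-null.
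\item[(B)] There is an $l$ such that, for almost all $(\omega_1,\ldots,\omega_l)\in\Omega^l$ and almost all $x_0$, the distribution of $x_l$ under $d\sigma_{\omega_1}^{x_0}(x_1)\cdots d\sigma_{\omega_l}^{x_{l-1}}(x_l)$ vanishes on Lebesgue null sets.
\end{itemize}
The example to keep in mind is the incidence of points and lines in the plane, $\beta_\omega(x)=x_2-\omega x_1$, where $l=2$.

\begin{proposition}\label{model}
If $M\subseteq X\times Y$ is a curved relation, there are submanifolds $X_1\subseteq X$, $Y_1\subseteq Y$ such that $M\cap(X_1\times Y_1)$ is, in suitable coordinates, a mixing model.
\end{proposition}
\begin{proof}
Write $M$ as a model near a point where flatness fails. If $\ker d\beta_\omega(x)$ did not depend on $\omega$, then for a fixed $\bar\omega$ we would have $\beta_\omega=\phi_\omega\circ\beta_{\bar\omega}$ with local diffeomorphisms $\phi_\omega$. The relation would be $\{\beta_{\bar\omega}(x)=\phi_\omega^{-1}(z)\}$, which is flat. So we may work near a point $(\omega^0,x^0)$ around which the $\omega$-derivative of $\ker d\beta_\omega(x)$ does not vanish.

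Let $d=m-c$, and choose coordinates $x=(x',x'')\in\R^d\times\R^c$ in which the leaves near $x^0$ are graphs over $x'$. Let $\gamma(x,\omega,s)$ be the point of the $\omega$-leaf through $x$ with first coordinate $s$. Let $\gamma_j(x,\vec\omega,\vec s)$ be the result of $j$ such steps, with parameters $(\omega_1,s_1),\ldots,(\omega_j,s_j)$. Take small connected neighbourhoods $U$, $\Omega$, $S$ of $x^0$, $\omega^0$, $(x^0)'$ such that $x'\in S$ for $x\in U$ and $\gamma_j$ is analytic on $U\times\Omega^j\times S^j$ for $j\leq2m$.

Let $r_j$ be the largest rank of $\partial\gamma_j/\partial\vec s$ on $\{x^0\}\times\Omega^j\times S^j$. A step with $s_{j+1}=s_j$ does not move the point, so $r_j\leq r_{j+1}$. Hence $r_j=r_{j+1}=r$ for some $j\leq m$. By analyticity the rank $r_j$ is attained on a dense set, and so at some $(\vec\omega^*,\vec s^{\,*})$ with $\gamma_j(x^0,\vec\omega^*,\vec s^{\,*})\in U$. The map $\gamma_j(x^0,\vec\omega^*,\cdot)$ sends a small neighbourhood of $\vec s^{\,*}$ onto an $r$-dimensional submanifold $X_1\subseteq U$.

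Let $x=\gamma_j(x^0,\vec\omega^*,\vec s)\in X_1$ and $\omega\in\Omega$. The range of the differential of $\gamma_{j+1}(x^0,(\vec\omega^*,\omega),\cdot)$ at $(\vec s,s_j)$ contains both $T_xX_1$ and the tangent space of the $\omega$-leaf. Since $r_{j+1}=r$, the leaf is tangent to $X_1$. Therefore $\beta_\omega|_{X_1}$ has constant rank $r-d$, and its fibres are open subsets of the $\omega$-leaves. Here $r>d$, because the tangent spaces of the leaves vary with $\omega$.

After shrinking $X_1$ and $\Omega$, some $r-d$ components of $\beta_\omega|_{X_1}$ form a submersion $\tilde\beta_\omega$, and the other components are analytic functions $\psi(\omega,\tilde\beta_\omega)$. With $Y_1=\{(\omega,\tilde z,\psi(\omega,\tilde z))\}$, the set $M\cap(X_1\times Y_1)$ is the model defined by $\tilde\beta$.

We check (A) and (B) for each $x\in X_1$, using the original neighbourhoods $\Omega$ and $S$. The analytic function
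$$(\omega,\omega',s)\mapsto\beta_{\omega'}(\gamma(x,\omega,s))-\beta_{\omega'}(x)$$
is not identically zero, since the leaves through $x$ do not all have the same tangent space. So it is non-zero almost everywhere, which gives (A).

From $x$ one can return to $x^0$ in $j$ steps and then make the $j$ steps $(\vec\omega^*,\vec s^{\,*})$. Thus $\partial\gamma_{2j}/\partial\vec s$ has rank at least $r$ somewhere on $\{x\}\times\Omega^{2j}\times S^{2j}$, and hence almost everywhere. The variables $\vec s$ are coordinates on the manifold of paths which start at $x$ and stay in $X_1$. So for almost all $\vec\omega$ the endpoint map of this manifold into $X_1$ is a submersion almost everywhere. This gives (B) with $l=2j$.
\end{proof}

From now until the end of Section~\ref{constr} we fix a mixing model, closed cubes $K\subseteq X$ and $\Omega_0\subseteq\Omega$, and a compact set $Z_0\subseteq Z$ containing $\beta(\Omega_0\times K)$. We regard $R_\omega$, $\omega\in\Omega_0$, as an operator from $L_2(K)$ to $L_2(Z_0)$, so that $R_\omega^*h=h\circ\beta_\omega$. Bounded functions are identified with multiplication operators.

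Put $\kappa=\sup_{\omega\in\Omega_0}\|R_\omega1_K\|_\infty<\infty$. For real bounded $g$ we have $|R_\omega(g\xi)|^2\leq R_\omega(g^2)R_\omega(|\xi|^2)$. Hence, for Borel $C\subseteq Z_0$, the operator $1_CR_\omega g$ satisfies
\begin{equation}\label{cs}
\|1_CR_\omega g\|^2\leq\|1_C\,R_\omega(g^2)\|_\infty\leq\kappa\|g\|_\infty^2.
\end{equation}
Both $R_\omega$ and $R_\omega^*$ are strongly continuous in $\omega$, as one sees first on continuous compactly supported functions.

We call a family $(\omega_a)$ of distinct points of $\Omega_0$ {\it generic on} a Borel set $K'\subseteq K$ if the following holds. Every pair $(\omega_a,\omega_{a'})$ with $a\neq a'$ satisfies the conclusion of (A) for almost all $x$, and the operator
\begin{equation}\label{prod}
\phi_0R_{\omega_{a_1}}^*R_{\omega_{a_1}}\phi_1\cdots R_{\omega_{a_l}}^*R_{\omega_{a_l}}\phi_l
\end{equation}
is compact whenever $a_1,\ldots,a_l$ are distinct and $\phi_0,\ldots,\phi_l$ are bounded functions vanishing off $K'$.

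\begin{lemma}\label{generic}
Given $\e>0$ and countably many non-empty open sets $U_a\subseteq\Omega_0$, there are points $\omega_a\in U_a$ which are generic on a set $K'$ with $|K\setminus K'|<\e$.
\end{lemma}
\begin{proof}
Choose the $\omega_a$ independently and uniformly. Almost surely they are distinct, and all pairs and $l$-tuples with distinct indices satisfy (A) and (B).

Fix such an $l$-tuple. By (B), the operator (\ref{prod}) with all $\phi_i=1_K$ has an integral kernel $W(x,x')\geq0$, whose integrals in either variable are at most $\kappa^l$. By Egorov's theorem we can choose $K'$ so that, for each of the countably many tuples,
$$\sup_{x\in K'}\int_{\{x':W(x,x')>n\}}W(x,x')\,dx'\to0\qquad(n\to\infty).$$
For general $\phi_i$ the kernel of (\ref{prod}) is dominated by a multiple of $1_{K'}(x)W(x,x')$. Its part on $\{W\leq n\}$ is Hilbert--Schmidt, and the norm of the rest tends to zero by the Schur test.
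\end{proof}

\begin{remark}\rm
For hypersurfaces, flatness is the condition that governs idempotent Schur multipliers of Schatten classes in \cite{PST}. The rank argument in Proposition~\ref{model} is the usual one behind the orbit theorems of Chow and Nagano. That curvature makes iterated Radon transforms smoothing is a central point of \cite{CNSW}.
\end{remark}

\section{Failure of synthesis for curved relations}\label{constr}

We shall obtain an operator supported in $M$ as a limit of signed measures on $M$, each of which involves only finitely many values of $\omega$.

\begin{definition}
A system $\s$ consists of a bounded Borel function $p\geq0$ on $K$ and a finite family $(w_a,\omega_a,g_a,C_a)_{a\in A}$. Here $w_a>0$ and $\sum w_a=1$, the $\omega_a$ are interior points of $\Omega_0$, not necessarily distinct, the $g_a$ are real bounded Borel functions on $K$, and the $C_a\subseteq Z_0$ are Borel sets.
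\end{definition}

We abbreviate $\beta_a=\beta_{\omega_a}$, $R_a=R_{\omega_a}$, $y_a(x)=(\omega_a,\beta_a(x))$, and put
$$T_a=1_{C_a}R_a\,g_a\sqrt p,\qquad S=\sum_aw_aT_a^*T_a,$$
$$N(\s)=\|S\|,\qquad b(\s)=\kappa\max_a\|g_a^2p\|_\infty.$$
By (\ref{cs}), $\|T_a\|^2\leq b(\s)$. A system defines the measures
$$\mu=p\,dx,\qquad\nu=\sum_aw_a\,\delta_{\omega_a}\times1_{C_a}dz,\qquad\pi=\sum_aw_a\pi_a,$$
where $\pi_a$ is the signed measure on $M$ given by
$$\int G\,d\pi_a=\int_KG(x,y_a(x))\,1_{C_a}(\beta_a(x))\,g_a(x)p(x)\,dx.$$
If $G$ is bounded, Borel and continuous in $y$, this integral depends continuously on $\omega_a$. Since $\int f\otimes h\,d\pi_a=\int h(\omega_a,z)\,T_a(f\sqrt p)(z)\,dz$, we have
\begin{equation}\label{bound}
\Big|\int f\otimes h\,d\pi\Big|\leq N(\s)^{1/2}\|f\|_{L_2(\mu)}\|h\|_{L_2(\nu)}.
\end{equation}

By {\it cutting} a system we mean replacing the $C_a$ by subsets, or multiplying $p$ by an indicator. Cutting does not increase $N(\s)$. A system is {\it generic} if $(\omega_a)$ is generic on $\{p>0\}$.

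\begin{lemma}\label{ess}
If $\s$ is generic, $w_a\leq\tau$ and $\|T_a\|^2\leq b$ for all $a$, then the essential norm of $S$ is at most $b(l^2\tau)^{1/l}$.
\end{lemma}
\begin{proof}
Expand $S^l$. The terms with distinct indices are compact. The other terms have total weight at most $l^2\tau$, so the essential norm of $S^l$ is at most $l^2\tau b^l$. Since $S$ is selfadjoint, the lemma follows.
\end{proof}

\begin{lemma}[Splitting]\label{split}
For every system $\s$ and $\e,\tau>0$ there is a generic system $\s'$ with $N(\s')\leq N(\s)+\e$, obtained as follows. Each index $a$ is replaced by finitely many indices which have the same $g_a$ and $C_a$, points within $\e$ of $\omega_a$, and weights at most $\tau$ with sum $w_a$. The function $p$ is cut on a set of measure less than $\e$.
\end{lemma}
\begin{proof}
Choose $L\geq1/\tau$ with $b(\s)(l^2/L)^{1/l}<\e/4$. By Lemma~\ref{generic} there are points $\omega_{a,i,n}$, for $1\leq i\leq L$ and $n\geq1$, within $\e/n$ of $\omega_a$, which together are generic on a set $K'$ with $|K\setminus K'|<\e$. Cut $p$ to $K'$ and let $S$ refer to the cut system.

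Let $S_n$ be the operator of the system $(w_a/L,\omega_{a,i,n},g_a,C_a)_{a,i}$. Then $S_n\to S$ ultraweakly. By Lemma~\ref{ess} there are compact operators $K_n$ with $\|S_n-K_n\|\leq\e/4$.

Some convex combination $\sum\theta_nK_n$ has norm at most $\|S\|+\e/2$. Otherwise the Hahn--Banach theorem would give a trace class functional $\varphi$ of norm one with ${\rm Re}\,\varphi(K_n)\geq\|S\|+\e/2$ for all $n$, and then ${\rm Re}\,\varphi(S)\geq\|S\|+\e/4$. The system with weights $\theta_nw_a/L$ and points $\omega_{a,i,n}$, for those $n$ with $\theta_n>0$, has the operator $\sum\theta_nS_n$ and is as required.
\end{proof}

The next lemma removes prescribed points $(x,y_a(x))$ of $M$. For each $a$ we discard a small random set of leaves, and keep a point $x$ of the unwanted set only if its leaf has been discarded.

\begin{lemma}[Thinning]\label{thin}
Let $\s$ be generic, with $w_a\leq\tau$ and $b(\s)\leq b$, $b>0$. Let $D_a\subseteq K$ be Borel sets with $g_a=0$ on $D_a$, and let $G_a$ be bounded Borel functions on $M$ with $\sup|G_a|\sup|g_a|\leq\Lambda$. Let $0<\theta<1$ and $\e>0$. Then there is a system $\s'$ with the same $w_a$, $\omega_a$, $g_a$, with $C_a'\subseteq C_a$ and $\{p'>0\}\subseteq\{p>0\}$, such that

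$(a)$ $p'(x)=0$ whenever $x\in D_a$ and $\beta_a(x)\in C_a'$ for some $a$;

$(b)$ $N(\s')\leq\max\{N(\s),\,4b(l^2\tau)^{1/l}/\theta\}+\e$ and $\int p'\leq\int p+\e$;

$(c)$ $|\int G_a\,d\pi_a'-\int G_a\,d\pi_a|\leq\theta\Lambda\int p+\e$ for every $a$.
\end{lemma}
\begin{proof}
We treat the indices one at a time. After $j$ steps we shall have
\begin{equation}\label{leaf}
\|1_{C_{a'}}R_{a'}(g_{a'}^2p)\|_\infty\leq b(1+j/|A|)\quad\text{for all }a'\in A.
\end{equation}
This holds for $j=0$. All the systems that occur are generic. So by (\ref{cs}) and Lemma~\ref{ess}, the essential norm of the current operator $S$ is always at most $\eta=2b(l^2\tau)^{1/l}$.

Consider the step for an index $a$. Divide $\R^c$ into equal cubes, and let $\chi$ be the random function which equals $1$ on a cube with probability $\theta$ and $0$ otherwise, independently for different cubes. Put
$$q=1+1_{D_a}\,(\theta^{-1}\chi\circ\beta_a-1),\qquad0\leq q\leq\theta^{-1}.$$
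Below, $o(1)$ denotes a quantity which tends to zero in probability with the size of the cubes, all earlier choices being fixed. For fixed $\psi\in L_2(K)$ we claim that
\begin{equation}\label{lln}
\int(\chi\circ\beta_a-\theta)\psi\,dx=o(1),\qquad\|R_{a'}((q-1)\psi)\|_2=o(1)\quad(a'\neq a).
\end{equation}
The first expression has mean zero and variance at most $\|\psi\|_1\max_Q\int_{\beta_a^{-1}(Q)}|\psi|$, where $Q$ runs over the cubes, and this tends to zero. The mean square of the second is
$$\iint\psi(x)\overline{\psi(x')}\,{\rm Cov}(q(x),q(x'))\,d\sigma_{\omega_{a'}}^x(x')\,dx.$$
The covariance is bounded, and it is eventually zero if $\beta_a(x)\neq\beta_a(x')$. By (A) this holds for almost all pairs, so the integral tends to zero by dominated convergence.

Replace $p$ by $qp$. By (\ref{lln}), $\int p$ and all $\int G_{a'}\,d\pi_{a'}$ change by $o(1)$. To estimate the norm, let $T=(\sqrt{w_{a'}}\,T_{a'})_{a'}$ be the column operator before the replacement. Then $S=T^*T$, and the new value of $N$ is $\|TqT^*\|$. We have $T_a(q-1)=0$, because $g_a=0$ on $D_a$. Together with (\ref{lln}) this gives $\|T(q-1)\xi\|=o(1)$ for each $\xi$.

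The spectral projection $\Pi$ of $S$ for $(2\eta,\infty)$ has finite rank, so $\|T(q-1)\Pi\|=o(1)$. Moreover $T\Pi=\Pi'T$, where $\Pi'$ is the corresponding spectral projection of $TT^*$. It follows that
$$TqT^*=T\Pi T^*+T\Pi^\perp q\,\Pi^\perp T^*+o(1)$$
in norm. The two terms on the right are positive and act on the ranges of $\Pi'$ and $\Pi'^\perp$ respectively. Hence
$$\|TqT^*\|\leq\max\{\|S\|,2\eta/\theta\}+o(1).$$

Now cut $C_a$ to $C_a\cap\{\chi=0\}$. This gives $(a)$ for the index $a$, and later steps preserve it. Since $q=1$ wherever $g_a\neq0$, the integral $\int G_a\,d\pi_a$ changes by at most $\theta\Lambda\int p+o(1)$.

Finally, for $a'\neq a$ remove from $C_{a'}$ the set where $R_{a'}(g_{a'}^2p(q-1))>b/|A|$, with $p$ as before the replacement. This restores (\ref{leaf}); for $a'=a$ the function $g_a^2p$ has not changed. By (\ref{lln}) the removed sets have measure $o(1)$, and since $q\leq\theta^{-1}$ the integrals change by $o(1)$.

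At each of the $|A|$ steps we choose the cubes and the realization of $\chi$ so that all the terms $o(1)$ are as small as needed.
\end{proof}

Let $X_0\subseteq K$ and $Y_0\subseteq\Omega_0\times Z_0$ be compact. A system {\it lies in} $X_0\times Y_0$ if $p=0$ off $X_0$ and each $\omega_a$ has an open neighbourhood $U_a$ with $U_a\times C_a\subseteq Y_0$. This is preserved by cutting, by thinning, and by splitting with small $\e$.

Let $\D=\{-1,1\}^J$, a group under coordinatewise multiplication, and let ${\mathbb E}$ be the average over $\D$. We write functions on $\D$ as $H=\sum_IH_It_I$, where $I\subseteq\{1,\ldots,J\}$ and $t_I=\prod_{i\in I}t_i$.

\begin{lemma}\label{step}
Let $\s$ lie in $X_0\times Y_0$, and put $M_0=M\cap(X_0\times Y_0)$. Let $H$, $G$ be real continuous functions on $\D\times M_0$, and let $\Theta$ be an open subset of $\D\times M_0$ containing the support of $H$. Suppose that $H_\emptyset$ is a constant $h_0$ and that $|H_I|\leq h_1$ for $I\neq\emptyset$. Then for every $\e>0$ there are compact sets $X_1\subseteq X_0$, $Y_1\subseteq Y_0$, continuous maps $f:X_1\to\D$, $e:Y_1\to\D$, and a system $\s'$ lying in $X_1\times Y_1$, such that

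$(a)$ $(f(x)e(y),x,y)\in\Theta$ for all $(x,y)\in M\cap(X_1\times Y_1)$;

$(b)$ $N(\s')\leq\max\{h_0^2N(\s),\,h_1^2b(\s)\}+\e$ and $\int p'\leq\int p+\e$;

$(c)$ $\big|\int G(f(x)e(y),x,y)\,d\pi'-\int{\mathbb E}(GH)\,d\pi\big|<\e$.
\end{lemma}
\begin{proof}
Extend $H$ by zero and $G$ continuously to $\D\times K\times\Omega_0\times Z_0$. There are four steps, and the errors in $(b)$ and $(c)$ made at each of them can be taken arbitrarily small.

{\bf Step 1.} Split $\s$ by Lemma~\ref{split}. This does not increase $b(\s)$, increases $N(\s)$ arbitrarily little, and changes $\int{\mathbb E}(GH)\,d\pi$ arbitrarily little. Let $T_a^I$ and $S^I$ be the operators of the system in which $g_a(x)$ is replaced by $g_a(x)H_I(x,y_a(x))$. Then $S^\emptyset=h_0^2S$, and $\|S^I\|\leq h_1^2b(\s)$ for $I\neq\emptyset$. Taking $\tau$ small in the splitting, we make the essential norms of all $S^I$ less than a prescribed $\eta>0$, by Lemma~\ref{ess}.

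{\bf Step 2.} Let $f(x)=(r_{n+1}(x_1),\ldots,r_{n+J}(x_1))$, where $r_j$ are the periodic Rademacher functions, and let $f_I(x)=f(x)_I$. Replace each index $a$ by the indices $(a,e)$, $e\in\D$, with weights $2^{-J}w_a$, the same $\omega_a$ and $C_a$, and the functions
$$g_{a,e}(x)=g_a(x)H(f(x)e,x,y_a(x)).$$
Then $T_{a,e}=\sum_Ie_IT_a^If_I$. By the orthogonality of the characters $e_I$, the operator of the new system is $\sum_If_IS^If_I$.

The operators $K^I=(S^I-\eta)_+$ are positive and compact. For $I\neq I'$ we have $f_If_{I'}\to0$ weak$^*$ as $n\to\infty$, so $\|K^If_If_{I'}K^{I'}\|\to0$. Thus the positive operators $f_IK^If_I$ have pairwise products tending to zero in norm, and the norm of their sum tends to $\max_I\|K^I\|$. For large $n$ the new value of $N$ is therefore at most $\max_I\|S^I\|+(2^J+1)\eta$.

From now on $a$ denotes an index of the new system and $e_a\in\D$ its label. Put $G_a(x,y)=G(f(x)e_a,x,y)$. Averaging over the labels shows that $\sum_aw_a\int G_a\,d\pi_a$ equals the value of $\int{\mathbb E}(GH)\,d\pi$ after Step~1.

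{\bf Step 3.} Fix bounds $b$ and $\Lambda$ as in Lemma~\ref{thin} for this system. They remain valid after splitting. Choose $\theta$ so that $\theta\Lambda\int p$ is small, and then $\tau$ so that $4b(l^2\tau)^{1/l}/\theta$ is small. Split the system with this $\tau$, letting the new indices inherit the labels. We move the points $\omega_a$ so little that each $y_a(x)$ moves by less than the distance between the support of $H$ and the compact set $(\D\times M_0)\setminus\Theta$. For the new indices put
$$D_a=\{x:(x,y_a(x))\in M_0,\ (f(x)e_a,x,y_a(x))\notin\Theta\}.$$
If $g_a(x)\neq0$, then before the splitting the corresponding triple lay in the support of $H$. Hence $g_a=0$ on $D_a$, and we apply Lemma~\ref{thin}.

{\bf Step 4.} Cut $p$ to a compact set $X_1\subseteq\{p>0\}$ on which $f$ is continuous, and cut the $C_a$ to compact sets, losing arbitrarily little measure. By Lemma~\ref{thin}$(a)$,
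$$(f(x)e_a,x,y_a(x))\in\Theta\quad\text{whenever }x\in X_1,\ \beta_a(x)\in C_a.$$
The points $\omega_a$ are distinct. Choose disjoint closed balls $B_a$ around them with $B_a\times C_a\subseteq Y_0$. Put $Y_1=\bigcup_aB_a\times C_a$, and $e=e_a$ on $B_a\times C_a$. Since $X_1$ and the $C_a$ are compact and $\Theta$ is open, $(a)$ holds if the balls are small enough.
\end{proof}

The functions $H$ come from Kaufman's argument \cite{Ka}. For $t\in\D$ write $\bar t=J^{-1}\sum_it_i$.

\begin{lemma}\label{kauf}
$(i)$ For $k\geq1$ and $0<\delta<1$ there are $J$ and a real function $H$ on $\D$, vanishing where $|\bar t|\geq\delta$, such that $|H_I|\leq2$ for all $I$ and ${\mathbb E}(\bar t^{\,k}H)>3/4$.

$(ii)$ For $h>0$ there are $J$ and a real continuous function $H(t,s)$ on $\D\times[-1,1]$, vanishing where $|s-2\bar t|>1/2$, such that $H_\emptyset=1$ and $|H_I|\leq h$ for $I\neq\emptyset$.
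\end{lemma}
\begin{proof}
Let $r$ range over a non-degenerate interval in $(0,1/2]$. The vectors $(r^j)_{j\geq0}$ span a dense subspace of real $c_0$, since a power series with summable coefficients that vanishes on an interval is zero. So for each $k\geq0$ there is a finitely supported real measure $\rho$ on the interval whose $k$-th moment is arbitrarily close to $1$ and whose other moments are uniformly arbitrarily small.

The Riesz product $P_r(t)=\prod_i(1+rt_i)$ is a probability density with coefficients $r^{|I|}$. Under it, $\bar t$ has mean $r$ and variance at most $1/J$.

For $(i)$ take $\rho$ on $[\delta/4,\delta/2]$ and put $H=1_{\{|\bar t|<\delta\}}\int P_r\,d\rho(r)$. As $J\to\infty$, the indicator changes the integral by a function whose $L_1$-norm tends to zero, and ${\mathbb E}(\bar t^{\,k}H)\to\int r^k\,d\rho$.

For $(ii)$ take $k=0$ and $\rho$ on $[3/8,1/2]$. Let $0\leq\psi\leq1$ be continuous, equal to $1$ on $[-1/3,1/3]$ and to $0$ off $[-1/2,1/2]$. Consider $\psi(s-2\bar t)\int P_{rs}(t)\,d\rho(r)$. Since $|s-2rs|\leq1/4$, Chebyshev's inequality shows that the factor $\psi$ changes each coefficient by $O(1/J)$, uniformly in $s$. For large $J$, divide this function by its mean over $t$.
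\end{proof}

\begin{theorem}\label{fail}
For every $k\geq1$ there are compact sets $X_\infty\subseteq K$, $Y_\infty\subseteq\Omega_0\times Z_0$, finite measures $\mu$, $\nu$ on them, an operator $T:L_2(\mu)\to L_2(\nu)$ supported in $M$, and a function $F\in V(X_\infty,Y_\infty)$ vanishing on $M\cap(X_\infty\times Y_\infty)$, such that
$$\langle T,F^k\rangle\neq0.$$
\end{theorem}
\begin{proof}
Put $N_*=4\kappa/|K|+1$. Choose $\delta\in(0,1)$ with
\begin{equation}\label{delta}
(2N_*|Z_0|)^{1/2}\big((1+6\delta)^k-1\big)<1/2,
\end{equation}
and let $\delta_n=(2/3)^{n-1}\delta$. We construct decreasing compact sets $X_n$, $Y_n$, systems $\s_n$ lying in $X_n\times Y_n$, and real functions $F_n\in V(X_n,Y_n)$, such that $|F_n|\leq\delta_n$ on $M\cap(X_n\times Y_n)$ and
\begin{equation}\label{ind}
N(\s_n)<N_*,\qquad\int p_n<2,\qquad\int F_1^k\,d\pi_n>1/2.
\end{equation}

Start with the system that has one index, $p=1/|K|$, $g=1$ and $C=Z_0$. Its measure $\pi$ is a probability measure, and $N\leq b=\kappa/|K|$. Apply Lemma~\ref{step} with $H$ from Lemma~\ref{kauf}$(i)$, $G=\bar t^{\,k}$ and $\Theta=\{|\bar t|<\delta\}$. We obtain $X_1$, $Y_1$, $\s_1$ and
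$$F_1=J^{-1}\sum_{i=1}^Jf_i\otimes e_i,\qquad\|F_1\|_V\leq1.$$

Suppose that the $n$-th stage is done. Take $H$ from Lemma~\ref{kauf}$(ii)$ with $h^2b(\s_n)<N_*$. Apply Lemma~\ref{step} to the function $H(t,F_n(x,y)/\delta_n)$, with $G=F_1^k$ and $\Theta=\{|F_n/\delta_n-2\bar t|<2/3\}$. Since ${\mathbb E}(GH)=F_1^k$, the strict inequalities (\ref{ind}) persist if $\e$ is small. With the new $J$, $f$, $e$, put
$$F_{n+1}=F_n-2\delta_nJ^{-1}\sum_{i=1}^Jf_i\otimes e_i.$$
Then $|F_{n+1}|\leq\delta_{n+1}$ on $M\cap(X_{n+1}\times Y_{n+1})$, and $\|F_{n+1}-F_n\|_V\leq2\delta_n$.

Let $X_\infty=\bigcap X_n$ and $Y_\infty=\bigcap Y_n$. The functions $F_n$ converge in $V(X_\infty,Y_\infty)$ to a function $F$ which vanishes on $M\cap(X_\infty\times Y_\infty)$, and $\|F-F_1\|_V\leq6\delta$.

The measures $\mu_n$, $\nu_n$ have masses at most $2$ and $|Z_0|$. Pass to a subsequence along which they converge weakly, to $\mu$ and $\nu$, and along which the forms $\int f\otimes h\,d\pi_n$ converge for all $f\in C(X_1)$, $h\in C(Y_1)$. The measures $\mu$, $\nu$ are carried by $X_\infty$, $Y_\infty$. By (\ref{bound}) the limit form is $\langle T,f\otimes h\rangle$ for an operator $T:L_2(\mu)\to L_2(\nu)$ with $\|T\|\leq N_*^{1/2}$. All $\pi_n$ are carried by $M$. So $T$ vanishes on open rectangles disjoint from $M$, and is supported in $M$ by (S1).

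Finally, $F_1^k$ is a finite sum of elementary tensors, so $\langle T,F_1^k\rangle\geq1/2$. By (\ref{delta}), $|\langle T,F^k-F_1^k\rangle|<1/2$.
\end{proof}

\begin{cor}\label{weak}
If a closed subset $E$ of a product of analytic manifolds has a curved piece, then there are compact sets $X_0$, $Y_0$ such that $E\cap(X_0\times Y_0)$ is not a set of weak spectral synthesis for $V(X_0,Y_0)$. In particular, $E$ is not universally synthetic.
\end{cor}
\begin{proof}
By Proposition~\ref{model} we may assume that $E$ is a mixing model. Choose disjoint cubes $K^{(k)}$ converging to a point $x^*$ outside all of them, and disjoint cubes $\Omega^{(k)}$ converging to a point $\omega^*$ outside all of them. Apply Theorem~\ref{fail} with exponent $k$ to $K^{(k)}$, $\Omega^{(k)}$ and $\beta(\Omega^{(k)}\times K^{(k)})$. We obtain $X^{(k)}$, $Y^{(k)}$, $T^{(k)}$, $F^{(k)}$.

The sets $X_0=\{x^*\}\cup\bigcup X^{(k)}$ and $Y_0=\{(\omega^*,\beta_{\omega^*}(x^*))\}\cup\bigcup Y^{(k)}$ are compact, and $X^{(k)}$, $Y^{(k)}$ are open and closed in them. Extend $F^{(k)}$ by zero. For small $\e_k>0$ the function $F=\sum\e_kF^{(k)}$ belongs to $I(E\cap(X_0\times Y_0))$, and $\langle T^{(k)},F^k\rangle\neq0$ for every $k$. By (S2), $T^{(k)}$ annihilates $J(E\cap(X_0\times Y_0))$. So no power of $F$ lies in this ideal.
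\end{proof}

\section{Analytic sets}\label{analytic}

It remains to show that an analytic set without curved pieces is built from ternary sets. The difficulty lies at the singular points, and we handle it by o-minimality.

Below, {\it definable} means globally subanalytic. Semialgebraic sets and the restrictions of analytic functions to compact cubes are definable, and the class is closed under first order definitions. We need the following facts \cite{vdD,vdDM}.
\begin{itemize}
\item A definable set has a finite stratification into connected definable analytic manifolds on which given definable maps are analytic and of constant rank.
\item If $A$ is non-empty and definable, then $\dim(\overline A\setminus A)<\dim A$.
\item The number of connected components is bounded in a definable family of sets.
\item Every definable equivalence relation has the form $L(w)=L(w')$ for a definable map $L$ into a Euclidean space.
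\end{itemize}

\begin{theorem}\label{structure}
Let $X$, $Y$ be definable subsets of Euclidean spaces. Let $\varphi$ be analytic near $X\times Y$ and definable on $X\times Y$. If $E=\{(x,y)\in X\times Y:\varphi(x,y)=0\}$ has no curved piece, then $E$ is a finite union of ternary sets.
\end{theorem}
\begin{proof}
We use induction on $\dim X+\dim Y$. After stratifying, we may assume that $X$ and $Y$ are manifolds. Consider triples $(U,V,G)$, where $U\subseteq X$, $V\subseteq Y$ are dense open definable sets, $G\subseteq E$ is a finite union of definable ternary sets, and $G\cap(U\times V)$ is closed in $U\times V$. One such triple is $(X,Y,\emptyset)$. Choose a triple for which
$$E'=(E\cap(U\times V))\setminus G$$
has the least dimension. The complements of $U$ and $V$ have smaller dimension than $X$ and $Y$. So if $E'$ is empty, the induction hypothesis finishes the proof.

Suppose that $E'\neq\emptyset$. Stratify $E'$ so that both projections have constant rank on each stratum. The strata of top dimension are open in $E'$, and therefore in $E$. We show that each such stratum $W$ can be removed from $E'$ by shrinking $U$, $V$ and enlarging $G$. This will contradict the choice of the triple.

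If the projection of $W$ to $X$ is not a submersion, its image has smaller dimension than $X$, and we remove the closure of the image from $U$. The same applies to $Y$. Otherwise $W$ is a relation. Each point of $W$ lies in an open rectangle in which $E$ coincides with $W$, so $W$ is flat.

Write $W^y\subseteq X$ and $W_x\subseteq Y$ for the sections of $W$. For $(x,y)\in W$ put
$$\Sigma(x,y)=\{y'\in Y:\varphi(\cdot,y')=0\text{ on a neighbourhood of }x\text{ in }W^y\}.$$
This is a definable family of sets, and
\begin{equation}\label{sigma}
y\in\Sigma(x,y),\qquad\{x\}\times\Sigma(x,y)\subseteq E.
\end{equation}
By the identity theorem, $\Sigma(x,y)$ does not change as $x$ runs over a component of $W^y$. By flatness, the germ of $W^y$ at $x$ does not change when $y$ moves slightly in $W_x$. Hence $\Sigma(x,y)$ does not change as $y$ runs over a component of $W_x$.

Choose a definable map $L$ on $W$ such that $L(w)=L(w')$ exactly when $\Sigma(w)=\Sigma(w')$. For some $s$, the map $L$ takes at most $s$ values on each section of $W$. List these values in lexicographic order, repeating the last one if necessary. We obtain definable maps $f_1,\ldots,f_s$ on the projection of $W$ to $X$, and $g_1,\ldots,g_s$ on its projection to $Y$. The ternary sets
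$$K_{ij}=\{(x,y):f_i(x)=g_j(y)\}$$
cover $W$.

These sets are contained in $E$. Indeed, if $(x,y)\in K_{ij}$, then $\Sigma(x,y_1)=\Sigma(x_1,y)$ for some $(x,y_1),(x_1,y)\in W$. By (\ref{sigma}), $y\in\Sigma(x,y_1)$, and so $(x,y)\in E$.

Finally, remove sets of smaller dimension from $U$ and $V$, so that the domains of $f_i$, $g_j$ become relatively closed and the maps become continuous on them. Then the $K_{ij}$ are closed in $U\times V$, and we add them to $G$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.} The implication $(v)\Rightarrow(ii)$ follows from Theorem~\ref{ditkin}, and only $(iv)\Rightarrow(v)$ remains. By Corollary~\ref{weak}, a set satisfying $(iv)$ has no curved piece. Cover a given compact rectangle by finitely many products of closed coordinate cubes, near each of which $E$ is the zero set of an analytic function. Apply Theorem~\ref{structure} to each product and intersect the result with the rectangle. \qed

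\medskip

Polynomials are definable on the whole space, so for them the same argument gives a global statement.

\begin{cor}
A real algebraic subset of $\R^m\times\R^n$ is universally synthetic if and only if it is a finite union of ternary sets.
\end{cor}

\begin{cor}\label{affine}
Let $K\subseteq\R^n$ be a real algebraic set. Then $K^*=\{(x,y):x-y\in K\}$ is universally synthetic if and only if $K$ is a finite union of affine subspaces.
\end{cor}
\begin{proof}
If $K$ is an affine subspace, then $K^*$ is ternary. So the condition is sufficient by Theorem~\ref{ditkin}.

Conversely, let $K^*$ be universally synthetic, and let $K_1$ be an irreducible component of $K$. Choose a regular point $z$ of $K_1$ which lies on no other component. Near $(z,0)$ the set $K^*$ is a relation, and it is flat by Corollary~\ref{weak}. The tangent space at $x$ of its section $K+y$ is $T_{x-y}K$, and flatness makes it locally independent of $y$. So near $z$ the set $K_1$ coincides with an affine subspace of dimension $\dim K_1$. Being irreducible, $K_1$ equals this subspace.
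\end{proof}

\section{Equations and inequalities of finite length}

Let $X$, $Y$ again be standard Borel spaces, and let $a:X\to\R^n$, $b:Y\to\R^n$ be Borel maps. We write $a(x)\cdot b(y)=\sum_{i=1}^na_i(x)b_i(y)$. The sets $\{a\cdot b=0\}$ and $\{a\cdot b\geq0\}$ are pseudo-closed.

\begin{theorem}\label{eq}
The set $\{a(x)\cdot b(y)=0\}$ is universally synthetic for all choices of $a$, $b$ if and only if $n\leq2$.
\end{theorem}
\begin{proof}
For $n=2$ the set is the union of $\{a=0\}\times Y$, $X\times\{b=0\}$ and the ternary set on which $a,b\neq0$ and $\R a(x)=b(y)^\perp$. For $n=3$, the relation $x_2=y_1x_1+y_2$ in $\R^2\times\R^2$ is curved.
\end{proof}

\begin{remark}\rm
The positive half is the known operator form of Drury's theorem \cite{D,KT,ST}. For the negative half, note that the operator in Theorem~\ref{fail} is a limit of measures on $M$. Thus there are commuting bounded selfadjoint pairs $(A_1,A_2)$ and $(B_1,B_2)$, the multiplications by the coordinates, for which the equation
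$$TA_2=B_1TA_1+B_2T$$
has a solution outside the smallest ultraweakly closed masa-bimodule with support $M$. By \cite[Theorem~4.4]{ST}, that bimodule is the annihilator of the functions vanishing on $M$.
\end{remark}

\begin{theorem}\label{ineq}
If $n\leq4$, the set $E=\{a(x)\cdot b(y)\geq0\}$ is universally synthetic for all choices of $a$, $b$. This is false for $n\geq6$.
\end{theorem}
\begin{proof}
The square of a function of length three has length six. So the second statement follows from Theorem~\ref{eq}, on writing $\{a\cdot b=0\}=\{-(a\cdot b)^2\geq0\}$.

For the first statement we may take $n=4$. The rectangles on which $a=0$ or $b=0$ are contained in $E$, so we may discard them and assume that $|a|=|b|=1$. Suppose that $E$ is not $\mu\times\nu$-synthetic. Truncating as in the proof of Theorem~\ref{ditkin}, we find an operator $T$ supported in $E$ and a multiplier $F=\sum u_i\otimes v_i$ vanishing at every point of $E$, with $R=F\cdot T\neq0$. By Lusin's theorem we may assume that $X$, $Y$ are compact metric spaces and that $u$, $v$, $a$, $b$ are continuous.

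Let $B$ run over a countable base of open balls in $\R^4$. Write $x\prec_Bx'$ if $(a(x')-a(x))\cdot z>0$ for all $z\in\overline B$. This is an open condition on $(x,x')$. Let $G_B$ be the set of those $x$ which are limits of points $x'$ with $x\prec_Bx'$. It is a $G_\delta$-set.

\medskip
{\bf Claim 1.} $Q_{b^{-1}(B)}RP_{G_B}=0$.

Let $T'=Q_{b^{-1}(B)}TP_{G_B}$ and $\e>0$. For $x\in G_B$ let $\alpha(x)$ be the first term of a fixed dense sequence in $X$ such that $x\prec_B\alpha(x)$ and $\|u(\alpha(x))-u(x)\|<\e$. On $G_B\times b^{-1}(B)$ the multiplier $F_\e(x,y)=F(\alpha(x),y)$ vanishes on the set $\{a(\alpha(x))\cdot b(y)>0\}$. This set is a countable union of rectangles, and it contains $E\cap(G_B\times b^{-1}(B))$. By (S2), $F_\e\cdot T'=0$. Hence $\|F\cdot T'\|\leq\e\sup\|v\|\,\|T\|$, and the claim follows.

\medskip
The complement of $G_B$ is a countable union of Borel sets, none of which contains a pair $x\prec_Bx'$. To see this, take the points $x$ which have no $x'$ with $x\prec_Bx'$ within distance $1/j$, and divide them into sets of diameter less than $1/j$. Make the same constructions in $Y$.

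By Lusin's theorem there are compact sets $X'\subseteq X$, $Y'\subseteq Y$ in which all these sets and all $G_B$ are relatively open, and for which $R'=Q_{Y'}RP_{X'}\neq0$. Let $\Delta={\rm Supp}\,R'\subseteq X'\times Y'$. Then $a\cdot b=0$ on $\Delta$, since $T$ vanishes where $a\cdot b<0$ and $F$ vanishes where $a\cdot b>0$.

For $x\in X'$ let $D(x)$ be the set of all limits of the vectors
$$\frac{a(x_j)-a(x_j')}{|a(x_j)-a(x_j')|},\qquad x_j,x_j'\to x\text{ in }X',\quad a(x_j)\neq a(x_j').$$
Its elements are unit vectors orthogonal to $a(x)$. Let $L(x)$ be the span of $a(x)$ and $D(x)$. The map $D$ has closed graph, so $L$ is Borel. Define $D'(y)$ and $L'(y)$ in the same way from $b$.

\medskip
{\bf Claim 2.} If $(x,y)\in\Delta$, then $L(x)\perp b(y)$ and $L'(y)\perp a(x)$.

The set $D(x)$ is symmetric. So if the first assertion fails, there is $w\in D(x)$ with $w\cdot b(y)>0$. Choose $B\ni b(y)$ such that $w\cdot z>0$ on $\overline B$. Then every neighbourhood of $x$ in $X'$ contains a pair $x_j'\prec_Bx_j$, and therefore $x\in G_B$. But then $(x,y)$ lies in a relatively open rectangle on which $R'$ vanishes, by Claim~1. This is a contradiction. The second assertion is proved in the same way.

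\medskip
{\bf Claim 3.} $\Delta$ is covered by countably many ternary subsets of $E$.

Let $W$ run over the closures of the members of a countable base of $Y'$. When $b(\Delta_x\cap W)$ is a single point, call it $\phi_W(x)$. This defines a Borel map on a Borel set, and the ternary set $\{\phi_W(x)=b(y)\}$ is contained in $\{a\cdot b=0\}$. These sets cover all $(x,y)\in\Delta$ for which $b$ is constant near $y$ on $\Delta_x$. In the same way we cover all $(x,y)\in\Delta$ for which $a$ is constant near $x$ on $\Delta^y$.

Let $(x,y)$ be any other point of $\Delta$. There are $y_j\to y$ in $\Delta_x$ with $b(y_j)\neq b(y)$. By Claim~2 all $b(y_j)$ are orthogonal to $L(x)$, so there is $w'\in D'(y)$ with $w'\perp L(x)$. Similarly there is $w\in D(x)$ with $w\perp L'(y)$. The plane spanned by $b(y)$ and $w'$ is thus contained in both $L(x)^\perp$ and $L'(y)$. Both of these spaces are orthogonal to the plane spanned by $a(x)$ and $w$. As $n=4$, we conclude that $L(x)^\perp=L'(y)$. The ternary set $\{L(x)^\perp=L'(y)\}$ is contained in $\{a\cdot b=0\}$, and the claim is proved.

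\medskip
Lemma~\ref{baire} now gives $R'=0$, a contradiction.
\end{proof}

\begin{cor}
In $\R^2\times\R^2$ the set $\{|x-y|\leq1\}$ is universally synthetic, and the set $\{|x-y|=1\}$ is not.
\end{cor}
\begin{proof}
The function $1-|x-y|^2=(1-|x|^2)+2x\cdot y-|y|^2$ has length four. Apply Theorem~\ref{ineq} and Corollary~\ref{affine}.
\end{proof}

\begin{remark}\rm
The decomposition of $X\setminus G_B$ is borrowed from the classical theory of contingents \cite[Chapter~IX]{Saks}. Theorem~\ref{ineq} does not follow from the finite width theorem or from Theorem~\ref{ditkin}. If the half-plane relation $\{x_2\geq y_1x_1+y_2\}$ were a countable union of ternary sets, then by symmetry so would be the opposite inequality, and hence their intersection. The latter is not universally synthetic. By Remark~\ref{fw}, the half-plane relation does not have finite width.

For $n=5$ the proof breaks down at Claim~3, where the two planes no longer determine each other. We do not know whether the theorem holds in that case.
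\end{remark}

\end{document}
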